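\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\ev{{\rm ev}}
\def\Pic{{\rm Pic}}
\def\Sym{{\rm Sym}}
\def\proof{\noindent{\it Proof.\ \ }}
\def\qed{$\bigcirc$\medskip}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lem}[Th]{LEMMA}
\newtheorem{cor}[Th]{COROLLARY}
\numberwithin{equation}{section}

\title{$C^*$-envelopes of Pick algebras on multiply connected domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matrix-valued Pick interpolation at $n$ points of a plane domain
with $g$ holes. Using flat unitary bundles on the Schottky double we show
that for $n\ge g+2$ the $C^*$-envelope of the interpolation algebra is
$M_n(C^*(G))$, where $G$ is the free group of rank $g$. This determines all
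families of kernels that decide the interpolation problem. When $n\ge 3g+2$
we prove that the set of solvable problems determines the domain.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $R\subset\C$ be a bounded domain whose boundary
$\Gamma=\Gamma_0\cup\dots\cup\Gamma_g$ consists of $g+1\ge2$ disjoint analytic
Jordan curves, and let $Z=\{z_1,\dots,z_n\}$ be a set of $n$ points of $R$.
The {\it Pick algebra} $A_Z$ is the quotient of $H^\infty(R)$ by the ideal of
functions vanishing on $Z$. As an algebra it is $\C^n$, and all the
information is in its matrix norms. The unit ball of $M_p(A_Z)$ consists of
the tuples $(Y_1,\dots,Y_n)$ of $p\times p$ matrices for which there is a
holomorphic $F$ on $R$ with $\|F\|\le1$ and $F(z_i)=Y_i$.

The group $G=\pi_1(R)$ is free of rank $g$. A unitary representation $V$ of
$G$ gives a flat bundle on $R$, a Hardy space of sections, and a
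representation $\pi_V$ of $A_Z$. By theorems of Abrahamse \cite{Ab} and Ball
\cite{Ba}, an interpolation problem is solvable exactly when the Pick
matrices attached to all the $V$ are positive. It is natural to ask how much
of this family of conditions is really needed. The invariant form of the
question is due to McCullough-Paulsen \cite{MP}: compute the $C^*$-envelope
of $A_Z$, that is, the smallest $C^*$-algebra generated by a completely
isometric copy of $A_Z$. As far as we know, this problem has been open for
every domain with two or more holes.

Let $C^*(G)$ be the full group $C^*$-algebra. We prove
\begin{Th}\label{Th:main}
Let $n\ge g+2$. The $C^*$-envelope of $A_Z$ is $M_n(C^*(G))$, and the
representation ${\rm id}\otimes V$ of the envelope restricts to $\pi_V$.
Every $\pi_V$ has the unique extension property, so that $A_Z$ is hyperrigid.
\end{Th}
The unique extension property means that ${\rm id}\otimes V$ is the only
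unital completely positive extension of $\pi_V$ to the envelope \cite{Ar2}.

We say that a family of unitary representations of $G$ {\it decides
interpolation on $Z$} if positivity of its Pick matrices implies solvability,
for data of every matrix size.
\begin{cor}\label{cor:family}
Let $n\ge g+2$. A family decides interpolation on $Z$ if and only if it
separates the elements of $C^*(G)$. In particular, if $g\ge2$, no family of
flat bundles of bounded rank does so.
\end{cor}

For the proof we realize the space of $\pi_V$ as the space of sections of a
bundle on the double $X$ of $R$. An inner function of degree $g+1$ acts
isometrically on the sections that vanish at its poles, and the main point is
that such subspaces span (Proposition \ref{prop:span}). Since $V$ may have
infinite rank, this cannot be seen by counting dimensions. We use instead two
complementary real tori in the Jacobian of $X$. One consists of the flat
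unitary line bundles on $R$, and along it a vanishing theorem holds for all
$V$ at once. A translate of the other consists of the divisor classes of the
inner functions. Analytic continuation carries information from one to the
other.

The same description gives a theorem of Torelli type.
\begin{Th}\label{Th:torelli}
Let $R$ and $\tilde R$ have $g$ and $\tilde g$ holes, and let $Z\subset R$ and
$\tilde Z\subset\tilde R$ have $n\ge 3\max(g,\tilde g)+2$ points each. If the
same matrix data $(Y_1,\dots,Y_n)$ are solvable for $(R,Z)$ and for
$(\tilde R,\tilde Z)$, then there is a biholomorphic map $R\to\tilde R$ taking
$z_i$ to $\tilde z_i$ for all $i$.
\end{Th}

In Section 8 we show that the bound $g+2$ is sharp for the assertion that all
the $\pi_V$ have the unique extension property. We do not determine the
envelope in the range $3\le n\le g+1$.

Two cases of Theorem \ref{Th:main} were understood before. For the disc the
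envelope is $M_n$, and for an annulus with $n\ge3$ it is $M_n(C(\T))$; see
McCullough \cite{Mc} and McCullough-Paulsen \cite{MP}. Scalar data behave
differently: by Fedorov-Vinnikov \cite{FV}, two kernels suffice on an annulus
once the nodes are fixed. The parallel questions for constrained subalgebras
of $H^\infty(\D)$ are studied in \cite{DPRS} and \cite{BBH}. Several of our
tools are also borrowed. Hardy spaces of flat bundles come from
Abrahamse-Douglas \cite{AD}. In finite rank, the description of their kernels
on the double goes back to Ball-Clancey \cite{BC} and Alpay-Vinnikov
\cite{AV}. Inner functions of degree $g+1$ were used as test functions by
Agler-Harland-Raphael \cite{AHR} and Dritschel-McCullough \cite{DM1}. The
approach to envelopes through representations without non-trivial dilations
is that of Arveson \cite{Ar1} and Dritschel-McCullough \cite{DM2}.

\section{Description of the Pick algebra}

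All representations are unital. Hilbert spaces are taken to be separable.
This loses nothing, since a representation of a separable $C^*$-algebra is a
direct sum of separable ones and the unique extension property passes to
direct sums \cite{Ar2}. We refer to \cite{Pa} for operator algebras and to
\cite{Fi} for Hardy spaces on $R$.

We need the following case of the Oka principle.
\begin{Th}[Bungart \cite{Bu}]\label{Th:bungart}
Let $B$ be a unital Banach algebra and let $B_0^\times$ be the identity
component of its group of invertible elements. Every holomorphic principal
$B_0^\times$-bundle on a plane domain is holomorphically trivial.
\end{Th}

Let $V$ be a unitary representation of $G$ on a Hilbert space $\E$. The same
letter will denote the associated flat bundle on a neighbourhood of $\bar R$.
This bundle is holomorphically trivial, because $GL(\E)$ is connected. Let
$H^2(V)$ be the Hardy space of its holomorphic sections over $R$, with
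$\|f\|^2=\int_\Gamma\|f\|^2ds$. Multiplication by $h\in H^\infty(R)$ is
denoted by $M_h$.

We fix lifts of the nodes to the universal cover, and so identify the fibres
$V_{z_i}$ with $\E$. Let $\ev_i:H^2(V)\to\E$ be the value at $z_i$, and let
$\ev=(\ev_1,\dots,\ev_n)$. Lagrange interpolation in a trivialization shows
that $\ev$ is surjective. Hence
$$K_V=\ev\,\ev^*=[k_V(z_i,z_j)]\in M_n(B(\E))$$
is positive and invertible. Put
$$\K_V=(\ker\ev)^\perp=\sum_i\ev_i^*\E,\qquad
\pi_V(h)=P_{\K_V}M_h|_{\K_V}.$$
Since $M_h^*\ev_i^*=\overline{h(z_i)}\,\ev_i^*$, we have
$\pi_V(h)^*=M_h^*|_{\K_V}$, and $\pi_V$ is a completely contractive
representation of $A_Z$. The unitary operator $K_V^{-1/2}\ev:\K_V\to\E^n$
transforms it into
\begin{equation}\label{eq:model}
h\mapsto K_V^{-1/2}\,{\rm diag}(h(z_1),\dots,h(z_n))\,K_V^{1/2}.
\end{equation}
Thus for $Y\in M_p(A_Z)$ the inequality $\|\pi_V(Y)\|\le1$ says that the {\it
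Pick matrix} $[(1-Y_iY_j^*)\otimes k_V(z_i,z_j)]$ is positive.

\begin{Th}[Abrahamse \cite{Ab}, Ball \cite{Ba}]\label{Th:ball}
An element $Y\in M_p(A_Z)$ has norm at most $1$ if and only if its Pick
matrix is positive for every finite-dimensional $V$.
\end{Th}

\noindent{\it Remark.} The choice of arc length is immaterial. Any positive
real-analytic density on $\Gamma$, such as that of harmonic measure, has the
form $|u|^2$ for a zero-free holomorphic section $u$ of a flat unitary line
bundle. So a change of measure only twists all the $V$ by one character.

\section{The universal kernel}

Let $\A=C^*(G)$. We regard each $V$ as a representation of $\A$ and apply it
to matrices entrywise.

\begin{prop}\label{prop:univ}
There is a positive invertible element $K\in M_n(\A)$ such that $V(K)=K_V$
for every $V$.
\end{prop}
\proof Let $\gamma_1,\dots,\gamma_g$ be free generators of $G$. Define a
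homomorphism $\Theta$ from $G$ to the unitary group of $M_2(\A)$ by
$\Theta(\gamma_i)={\rm diag}(\gamma_i,\gamma_i^{-1})$. These elements lie in
the identity component. By Theorem \ref{Th:bungart}, on the universal cover
of a neighbourhood of $\bar R$ there is a holomorphic function $\Phi$, with
invertible values in $M_2(\A)$, such that
$\Phi(\gamma z)=\Theta(\gamma)\Phi(z)$.

The function $\Phi^*\Phi$ descends to a positive invertible element of
$C(\Gamma)\otimes M_2(\A)$. Its compression to the scalar Hardy space $H^2$
is a positive invertible element $T$ of $B(H^2)\otimes_{\min}M_2(\A)$. Let
$k_i\in H^2$ be the reproducing kernel at $z_i$. Apply the functional
$S\mapsto\langle Sk_j,k_i\rangle$ to the first factor of $T^{-1}$, and call
the result $t_{ij}\in M_2(\A)$.

For each $V$ we have $V(\Theta)=V\oplus V'$ for some unitary representation
$V'$. Multiplication by $V(\Phi)$ identifies $H^2\otimes\E^2$, equipped with
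the inner product $\langle V(T)\,\cdot\,,\cdot\rangle$, with
$H^2(V\oplus V')$. Therefore
$$V\big(\Phi(z_i)\,t_{ij}\,\Phi(z_j)^*\big)=k_{V\oplus V'}(z_i,z_j)
=k_V(z_i,z_j)\oplus k_{V'}(z_i,z_j).$$
We take for $K_{ij}$ the upper left entry of $\Phi(z_i)t_{ij}\Phi(z_j)^*$.
Positivity and invertibility of $K$ can be checked in a faithful
representation. \qed

Let
$$\pi:A_Z\to M_n(\A),\qquad \pi(h)=K^{-1/2}\,{\rm diag}(h(z_i))\,K^{1/2}.$$
By (\ref{eq:model}), $({\rm id}\otimes V)\circ\pi$ is unitarily equivalent to
$\pi_V$. By Theorem \ref{Th:ball}, $\pi$ is completely isometric.

\section{Flat bundles on the double}

Let $X=R\cup\Gamma\cup R'$ be the Schottky double of $R$. It is a compact
Riemann surface of genus $g$, with an antiholomorphic involution $\tau$ which
fixes $\Gamma$ and exchanges $R$ and $R'$. Put $z_i'=\tau z_i$ and
$Z'=z_1'+\dots+z_n'$. We pull $V$ back by the folding map
$X\to X/\tau=\bar R$ and obtain a flat unitary bundle on $X$, still denoted
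by $V$. Its fibres at $p$ and $\tau p$ are the same. The line bundles
obtained in this way from unitary characters of $G$ form a compact connected
subgroup $J_u\subset\Pic^0(X)$.

The form $ds$ on $\Gamma$ extends to a nowhere vanishing holomorphic $1$-form
$\mu$ near $\Gamma$. Let $S$ be the line bundle obtained by gluing $\OO_X$
near $\bar R$ to $\Omega^1_X$ near $\overline{R'}$ by $f\mapsto f\mu$. Thus a
meromorphic section of $V\otimes S$ is a pair $(f,\omega)$, where $f$ is a
section of $V$ near $\bar R$, $\omega$ is a $V$-valued $1$-form near
$\overline{R'}$, and $\omega=f\mu$ near $\Gamma$.

\begin{lem}\label{lem:ML}
For every $V$ and every effective divisor $E$ on $X$, the map
$$H^0(X,V\otimes S(E))\to (V\otimes S(E))|_E,$$
which takes a section to its principal parts, is bijective.
\end{lem}
\proof Inner products are conjugate linear in the second variable. Let
$\omega$ be a holomorphic $V$-valued $1$-form of Hardy class $H^2$ on $R'$,
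and let $f\in H^2(V)$. Then $\langle f,\tau^*\omega\rangle$ is a holomorphic
$1$-form on $R$, so $\int_\Gamma\langle f,\omega\rangle=0$ by Cauchy's
theorem. Hence $\omega/\mu$ is orthogonal to $H^2(V)$ in $L^2(\Gamma,V)$. In
particular a holomorphic section $(f,\omega)$ satisfies $f\perp f$, which
proves injectivity.

Conversely, every $h\in L^2(\Gamma,V)$ orthogonal to $H^2(V)$ has the form
$\omega/\mu$. For the trivial bundle this is the classical fact that $H^2$ is
its own annihilator under the pairing $\int_\Gamma uv\,dz$, applied to each
coordinate. In general let $\Phi$ be a holomorphic trivialization of $V$ near
$\bar R$. Then $\Phi^*h$ is orthogonal to $H^2\otimes\E$, so $\Phi^*h\,ds$ is
the boundary value of an antiholomorphic form of Hardy class on $R$. The same
is then true of $h\,ds$, and we transport that form to $R'$ by $\tau$.

Now let principal parts along $E$ be given. Both $\bar R$ and $\overline{R'}$
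have planar neighbourhoods in $X$ on which $V$ is holomorphically trivial. So
we can find $f_0$ near $\bar R$ and $\omega_0$ near $\overline{R'}$ with
exactly the required principal parts. At points of $\Gamma$ we impose the
requirement on both. Then $h=f_0-\omega_0/\mu$ is holomorphic near $\Gamma$.
Decompose it orthogonally as $h=-f_1+\omega_1/\mu$, with $f_1\in H^2(V)$ and
$\omega_1$ of Hardy class on $R'$. The sections $f_1+h$ and $\omega_1/\mu$
are of Hardy class on the two sides of $\Gamma$ and have the same boundary
values. By Morera's theorem they continue each other holomorphically. The
pair $(f_0+f_1,\omega_0+\omega_1)$ is the desired section. \qed

Put $N=S(Z')$. This bundle is canonically trivial over $\bar R$.

\begin{lem}\label{lem:model}
Restriction to $R$ identifies $H^0(X,V\otimes N)$ with $\K_V$. The sections
of $V\otimes S$ with no pole except at $z_i'$ correspond to $\ev_i^*\E$.
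The value of a section at a point of $X$ is a bounded operator on $\K_V$,
which depends holomorphically on the point.
\end{lem}
\proof Let $(f,\omega)$ have at most simple poles along $Z'$ and let
$h\in H^2(V)$. By the residue theorem
$$\langle h,f\rangle_{H^2(V)}=\int_\Gamma\langle h,\tau^*\omega\rangle
=\sum_i\langle h(z_i),v_i\rangle,$$
where $v_i$ is a fixed non-zero multiple of the residue of $\omega$ at $z_i'$.
So $f=\sum\ev_i^*v_i$, and by Lemma \ref{lem:ML} all vectors $(v_i)$ occur.
Since $K_V$ is invertible, the $v_i$ are bounded in terms of $\|f\|$. The
Cauchy formula on $R$ and on $R'$ now bounds the section on compact subsets
of $X\setminus\Gamma$, and the maximum principle bounds it near $\Gamma$.
Finally, a locally bounded operator function which is holomorphic on each
vector is holomorphic in norm. \qed

When $V$ is fixed we write $\K=\K_V$. For an effective divisor $D$ on $X$ let
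$$r_D:\K\to(V\otimes N)|_D$$
be the restriction map, and let $\K(D)=\ker r_D$. By Lemma \ref{lem:model},
\begin{equation}\label{eq:nodes}
\K(z_j)=\K\cap\ker\ev_j,\qquad \K(z_j')=\sum_{i\ne j}\ev_i^*\E.
\end{equation}

\begin{lem}\label{lem:surj}
If $\OO(Z'-D)\simeq\alpha\otimes\OO(W)$, where $\alpha\in J_u$ and $W$ is
effective, then $r_D$ is surjective. This is always the case when
$\deg D\le n-g$.
\end{lem}
\proof We have $V\otimes N\simeq(V\otimes\alpha)\otimes S(W+D)$. Lemma
\ref{lem:ML} for the representation $V\otimes\alpha$ shows that restriction
to $W+D$ is surjective, and hence so is restriction to $D$. For the last
assertion recall that every divisor class of degree at least $g$ is
effective. \qed

We shall use twice the following observation. Let $r(t)$ be a holomorphic
family of bounded operators between Hilbert spaces, and let $b$ be a right
inverse of $r(t_0)$. Then for $t$ near $t_0$ the operator $r(t)$ is
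surjective, and
\begin{equation}\label{eq:proj}
b(t)=b\,(r(t)b)^{-1},\qquad \Pi(t)=1-b(t)r(t)
\end{equation}
are a holomorphic right inverse of $r(t)$ and a holomorphic projection onto
its kernel. The operators $r_D$ form such a family over a symmetric power of
$X$. Indeed, in local coordinates $r_D$ is the remainder under division by
monic polynomials, whose coefficients are local coordinates for $D$.

\section{Inner functions and two real tori}

The rule $L\mapsto\overline{\tau^*L}$ is an antiholomorphic involution $c$ of
$\Pic(X)$, and it sends $\OO(D)$ to $\OO(\tau D)$. Let $J_r$ be the identity
component of its fixed locus in $\Pic^0(X)$. From now on we write $\Pic(X)$
additively.

\begin{lem}\label{lem:tori}
The tori $J_u$ and $J_r$ are totally real of dimension $g$, and
$J_u+J_r=\Pic^0(X)$.
\end{lem}
\proof The differential of $c$ is a conjugate linear involution of
$H^1(X,\OO)\simeq\C^g$. Its two eigenspaces are complementary and totally
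real of dimension $g$, and the $(+1)$-eigenspace is the Lie algebra of $J_r$.

By Hodge theory $\Pic^0(X)$ is the group of unitary characters of $\pi_1(X)$.
The folding map is a retraction, so the characters of $G$ inject into it, and
$\dim J_u=g$. For $\alpha\in J_u$ we have $\tau^*\alpha=\alpha$ as flat
bundles, and therefore $c(\alpha)=-\alpha$. So the Lie algebra of $J_u$ is
the $(-1)$-eigenspace. \qed

A holomorphic function on a connected $g$-dimensional complex manifold which
vanishes on a non-empty totally real submanifold of dimension $g$ is zero. In
particular, no non-empty open part of a coset of $J_u$ or $J_r$ lies in a
proper subvariety.

Let $\Psi$ be the set of proper holomorphic maps $R\to\D$ of degree $g+1$. It
is stable under composition with automorphisms of $\D$. Each $\psi\in\Psi$
extends to a map $X\to{\mathbb P}^1$ of degree $g+1$ with
$\psi\circ\tau=1/\bar\psi$. We regard the fibres of this map as divisors. A
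classical theorem of Bieberbach and Grunsky (\cite{Gr}, see also \cite{DM1})
says that for any points $x_i\in\Gamma_i$, $0\le i\le g$, some $\psi\in\Psi$
has $x_0+\dots+x_g$ as a fibre.

\begin{lem}\label{lem:coset}
The classes of the divisors $x_0+\dots+x_g$, $x_i\in\Gamma_i$, fill a coset
$C$ of $J_r$ in $\Pic^{g+1}(X)$.
\end{lem}
\proof These classes are fixed by $c$ and form a connected set, so they lie
in one coset $C$. We claim that $\Gamma_0\times\dots\times\Gamma_g\to C$ is a
submersion. The complexification of its differential is dual to the
evaluation of holomorphic $1$-forms at $x_0,\dots,x_g$. If this evaluation
had a kernel, the kernel would be stable under
$\eta\mapsto\overline{\tau^*\eta}$, and would contain a non-zero form which
is real on $\Gamma$. Such a form has an even number of zeros on each circle
$\Gamma_i$, counted with multiplicity. This gives at least $2g+2$ zeros,
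whereas there are only $2g-2$. Thus the image is open, and it is also
compact. \qed

\begin{prop}\label{prop:span}
Let $n\ge g+2$ and $p\in X$. The subspaces $\K(\Delta)$, where $\Delta$ runs
over the fibres through $p$ of the maps in $\Psi$, span a dense subspace of
$\K(p)$.
\end{prop}
\proof Let $u\in\K$ be orthogonal to all these subspaces. We have to show
that $u\perp\K(p)$.

Put $m=n-g-1\ge1$ and consider the map
$$a:\Sym^gX\to\Pic^m(X),\qquad a(D)=[Z'-p-D].$$
By the theorems of Abel and Jacobi, $a$ is surjective and birational, and its
fibres are connected. Let $\Sigma\subset\Pic^m(X)$ be the set of classes
$\alpha+[W]$ with $\alpha\in J_u$ and $W$ effective. It is connected.

By Lemma \ref{lem:surj}, $r_{p+D}$ is surjective when $a(D)\in\Sigma$.
Surjectivity is an open condition and $a$ is proper. Hence $\Sigma$ has a
connected open neighbourhood $U$ such that $r_{p+D}$ is surjective for all
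$D\in a^{-1}(U)$. The set $a^{-1}(U)$ is connected, since $a$ is a proper
surjection with connected fibres. We claim that
\begin{equation}\label{eq:claim}
u\perp\K(p+D)\qquad\hbox{for all }D\in a^{-1}(U).
\end{equation}
By (\ref{eq:proj}), this orthogonality is locally the vanishing of a
holomorphic function $D\mapsto\langle\Pi(D)\,\cdot\,,u\rangle$ with values in
the dual of $\K$. So it is enough to verify it on a non-empty totally real
submanifold of $a^{-1}(U)$ of dimension $g$.

Let $C'=[Z']-C$. This is a coset of $J_r$, while $\Sigma$ contains a coset of
$J_u$. By Lemma \ref{lem:tori} the two cosets meet, so $C'\cap U$ is a
non-empty open part of $C'$. It therefore has a non-empty open subset $C''$
contained in the locus over which $a$ is an isomorphism. Then $a^{-1}(C'')$
is totally real of dimension $g$. Let $D\in a^{-1}(C'')$. We have
$[p+D]\in C$, so by Lemma \ref{lem:coset} the fibres of some $\psi\in\Psi$
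are linearly equivalent to $p+D$. If $\Delta$ is the fibre of $\psi$ through
$p$, then $a(\Delta-p)=a(D)$, and hence $\Delta=p+D$. Thus $u\perp\K(p+D)$,
which proves (\ref{eq:claim}).

It remains to see that the subspaces in (\ref{eq:claim}) span $\K(p)$. Since
$n-1\ge g$, the classes of reduced effective divisors contain a dense Zariski
open subset of $\Pic^{n-1}(X)$. This subset meets every coset of $J_u$. So we
can write $[Z'-p]=\alpha+[E]$, where $\alpha\in J_u$ and
$E=q_1+\dots+q_{n-1}$ is reduced. Lemma \ref{lem:ML} gives
$$\K(p)\simeq H^0(X,V\otimes\alpha\otimes S(E))
=\bigoplus_iH^0(X,V\otimes\alpha\otimes S(q_i)).$$
The $i$-th summand corresponds to $\K(p+E-q_i)$. As $n-2\ge g$, there is an
effective divisor $D\le E-q_i$ of degree $g$. The summand lies in $\K(p+D)$,
and $a(D)=\alpha+[E-D]\in\Sigma$. By (\ref{eq:claim}), $u$ is orthogonal to
every summand. \qed

\section{The envelope is $M_n(C^*(G))$.}

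Throughout this section $n\ge g+2$. We first show that $\pi_V$ has no
non-trivial dilations, not even contractive ones.

\begin{prop}\label{prop:max}
Let $\rho$ be a contractive representation of $A_Z$ on a Hilbert space
containing $\K_V$, whose compression to $\K_V$ is $\pi_V$. Then $\K_V$ reduces
$\rho$.
\end{prop}
\proof Let $e_j\in A_Z$ be the idempotent which is $1$ at $z_j$ and $0$ at
the other nodes. Let $\psi\in\Psi$ vanish at $z_j$, and let $\Delta$ be its
divisor of zeros. Its divisor of poles is $\tau\Delta$. Multiplication by
$\psi$ maps $\K(\tau\Delta)$ isometrically onto $\K(\Delta)$. Take
$y\in\K(\tau\Delta)$ and put $x=\psi y$. Then $\pi_V(\psi)y=x$,
$\pi_V(\psi)^*x=y$ and $\|x\|=\|y\|$. Since $\rho(\psi)$ is a contraction, it
follows that
$$\rho(\psi)y=x,\qquad\rho(\psi)^*x=y.$$
But $e_j\psi=0$ in $A_Z$. Therefore $\rho(e_j)x=0$ and $\rho(e_j)^*y=0$.

As $\psi$ varies, $\Delta$ runs over all fibres through $z_j$ of maps in
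$\Psi$, and $\tau\Delta$ runs over all fibres through $z_j'$. By Proposition
\ref{prop:span}, $\rho(e_j)$ vanishes on $\K(z_j)$ and $\rho(e_j)^*$ vanishes
on $\K(z_j')$.

Now we use (\ref{eq:nodes}). If $x\in\K$ vanishes at all nodes except $z_i$,
then $\rho(e_j)x=0$ for $j\ne i$, and so $\rho(e_i)x=x$. Such vectors span
$\K$, so $\K$ is invariant under $\rho(A_Z)$. If $y\in\ev_i^*\E$, then
$\rho(e_j)^*y=0$ for $j\ne i$, and so $\rho(e_i)^*y=y$. These vectors also
span $\K$, so $\K$ is invariant under $\rho(A_Z)^*$. \qed

Next we recover the endomorphisms of the flat bundle from $\pi_V$.

\begin{prop}\label{prop:comm}
Let $Q\in B(\K_V)$ commute with $\pi_V(A_Z)$ and with $\pi_V(A_Z)^*$. Then $Q$
is multiplication by an operator $Q_0\in B(\E)$ which commutes with $V(G)$.
\end{prop}
\proof Let $\psi\in\Psi$ have divisor of zeros $\Delta$. Since $M_\psi$ is an
isometry and $\pi_V(\psi)^*=M_\psi^*|_\K$, we have
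\begin{equation}\label{eq:defect}
\K(\Delta)=\K\cap\psi H^2(V)=\ker\big(1-\pi_V(\psi)\pi_V(\psi)^*\big).
\end{equation}
So $Q$ preserves $\K(\Delta)$. By Proposition \ref{prop:span} it preserves
$\K(p)$ for every $p\in R$.

By Lemma \ref{lem:surj}, $r_p$ is surjective for all $p\in X$. In the notation
of (\ref{eq:proj}), the invariance of $\K(p)$ is locally the holomorphic
equation $r_pQ\Pi(p)=0$. Hence it holds for all $p\in X$. The operators
$Q_p=r_pQ\,b(p)$ then do not depend on the choice of $b(p)$, and they satisfy
$r_pQ=Q_pr_p$. They form a holomorphic section of
${\rm End}(V\otimes N)={\rm End}(V)$ over $X$, which is bounded because $X$
is compact.

Write $\bar R=(\bar\D\setminus\Lambda)/G$, where $G$ acts as a Fuchsian group
with limit set $\Lambda\subset\T$. The set $\Lambda$ has measure zero: its
harmonic measure descends to a harmonic function on $R$ with zero boundary
values. The sections $p\mapsto Q_p$ and $p\mapsto Q_{\tau p}$ over $\bar R$
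lift to two bounded $B(\E)$-valued functions on $\bar\D\setminus\Lambda$. The
first is holomorphic in $\D$, the second is antiholomorphic, and they agree
on $\T\setminus\Lambda$. Since $H^\infty(\D)\cap\overline{H^\infty(\D)}=\C$,
both are equal to a constant $Q_0$. Equivariance says that $Q_0$ commutes
with $V(G)$. \qed

\noindent{\it Proof of Theorem \ref{Th:main}.} Let $B\subset M_n(\A)$ be the
$C^*$-algebra generated by $\pi(A_Z)$. Every representation of $M_n(\A)$ is
unitarily equivalent to some $\sigma={\rm id}\otimes V$. By Proposition
\ref{prop:univ}, an operator $Q_0$ commuting with $V(G)$ commutes with the
entries of $K_V$. So in the model (\ref{eq:model}), multiplication by $Q_0$
becomes $1\otimes Q_0$. Proposition \ref{prop:comm} now says that $\sigma(B)$
and $\sigma(M_n(\A))$ have the same commutant, and hence the same weak
closure.

Every bounded functional on $M_n(\A)$ is a matrix coefficient of some
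$\sigma$. If it vanishes on $B$, it therefore vanishes on $M_n(\A)$. By the
Hahn-Banach theorem $B=M_n(\A)$.

Let $\varphi$ be a unital completely positive map on $M_n(\A)$ which agrees
with $\sigma$ on $\pi(A_Z)$. By Stinespring's theorem $\varphi$ is the
compression of a $*$-representation $\rho$. By Proposition \ref{prop:max} the
space of $\sigma$ reduces $\rho(\pi(A_Z))$, and so it reduces $\rho(B)$. Thus
$\varphi$ is a $*$-representation which agrees with $\sigma$ on generators,
and $\varphi=\sigma$. This is the unique extension property.

Finally, $\pi$ is completely isometric, so there is a canonical quotient map
$q$ from $B$ onto the $C^*$-envelope of $A_Z$. Take $\sigma$ faithful. By
Arveson's extension theorem, $\sigma\circ\pi$ extends to a unital completely
positive map $\varphi'$ on the envelope. The unique extension property gives
$\varphi'\circ q=\sigma$. Hence $q$ is injective. \qed

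\noindent{\it Proof of Corollary \ref{cor:family}.} Let $I\subset\A$ be the
intersection of the kernels of the representations in the family. The family
decides interpolation exactly when $M_n(\A)\to M_n(\A/I)$ is completely
isometric on $\pi(A_Z)$. By the universal property of the envelope this
happens exactly when $I=0$.

If the ranks are bounded by $k$, then $\A/I$ satisfies the standard
polynomial identity of degree $2k$. For $g\ge2$ the algebra $\A$ does not,
because it maps onto $M_{k+1}$. \qed

\section{Recovering the domain.}

In this section we prove Theorem \ref{Th:torelli}. We begin by recognizing
the points of $X$ among the functionals on $\K$.

\begin{lem}\label{lem:points}
Let $n\ge3g+2$, let $V$ have rank one, and let $\ell\ne0$ be a linear
functional on $\K$. Assume that every $\psi\in\Psi$ has a fibre
$\Delta\subset R$ such that $\ell$ vanishes on $\K(\Delta)$. Then
$\ker\ell=\K(w)$ for some $w\in R$.
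\end{lem}
\proof Consider the effective divisors $D$ of degree at most $g+1$ such that
$\ell$ vanishes on $\K(D)$. If $D_1$ and $D_2$ are two of them, then
$\max(D_1,D_2)$ has degree at most $2g+2\le n-g$. By Lemma \ref{lem:surj}
restriction to this divisor is surjective, and it follows that
$$\K(D_1)+\K(D_2)=\K(\min(D_1,D_2)).$$
So there is a least such divisor $D$, and $D\ne0$ because $\ell\ne0$.

By assumption $D$ is supported in $R$ and is contained in a fibre of every
$\psi\in\Psi$. By Lemma \ref{lem:coset}, all classes in $C-[D]$ are then
effective. If $\deg D\ge2$, these classes have degree less than $g$, and so a
coset of $J_r$ lies in a proper subvariety. This is impossible. Hence $D$ is
a point $w\in R$, and the hyperplane $\K(w)$ is the kernel of $\ell$. \qed

\noindent{\it Proof of Theorem \ref{Th:torelli}.} We put a tilde on objects
attached to $\tilde R$. The hypothesis says that the identity map of $\C^n$
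is a complete isometry $A_Z\to A_{\tilde Z}$. It extends to an isomorphism of
the envelopes. By Theorem \ref{Th:main}, the $n$-dimensional representations
of either envelope are those given by characters. So there are characters
$\alpha$, $\tilde\alpha$ and a unitary operator
$\K_\alpha\to\tilde\K_{\tilde\alpha}$ which intertwines $\pi_\alpha$ and
$\tilde\pi_{\tilde\alpha}$. We use it to identify both spaces with one space
$\K$. By Lemma \ref{lem:surj} for divisors of degree two, evaluation embeds
both $R$ and $\tilde R$ holomorphically in ${\mathbb P}(\K^*)$.

Let $\tilde w\in\tilde R$, and let $\ell$ be evaluation at $\tilde w$. Given
$\psi\in\Psi$, there is a holomorphic function $\tilde\psi$ on $\tilde R$,
bounded by $1$, with the same values at the nodes. It maps $\tilde R$ into
$\D$, since those values lie in $\D$. After composing both functions with one
automorphism of $\D$ we may assume that $\tilde\psi(\tilde w)=0$.

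Let $\Delta$ be the divisor of zeros of $\psi$ and let $x\in\K(\Delta)$. By
(\ref{eq:defect}) we have $\|M_{\tilde\psi}^*x\|=\|x\|$ in the Hardy space on
$\tilde R$. Since $M_{\tilde\psi}$ is a contraction, this gives
$x=M_{\tilde\psi}M_{\tilde\psi}^*x$, and so $\ell(x)=0$.

By Lemma \ref{lem:points} the image of $\tilde R$ in ${\mathbb P}(\K^*)$ lies
in the image of $R$. By symmetry the two images coincide, and we obtain a
biholomorphic map $R\to\tilde R$. The points $z_i$ and $\tilde z_i$
correspond, because both are given by the hyperplane $\ker\pi_\alpha(e_i)$.
\qed

\section{The case of few nodes.}

\begin{prop}
Let $2\le n\le g+1$. There are a domain $R$ with $g$ holes, a set $Z$ of $n$
nodes and a character $\alpha$ such that $\pi_\alpha$ has a completely
contractive dilation which is not reduced by $\K_\alpha$.
\end{prop}
\proof Fix $Z\subset\D$ with $z_1=0$, and distinct points
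$a_1,\dots,a_g\in\D\setminus Z$. Let $R$ be $\D$ with the closed discs of a
small radius $r$ around the $a_j$ removed. Give each boundary circle its
rotation invariant probability measure. By the remark in Section 2, the
scalar Hardy space of this measure is equivalent to $H^2(\alpha)$ for a
character $\alpha$.

Write an element of this space as $f=f_0+\sum f_j$, where $f_0\in H^2(\D)$ and
$f_j=\sum_{k\ge1}c_{jk}r^k(z-a_j)^{-k}$. Let
$\nu^2=\|f_0\|^2_{H^2(\D)}+\sum|c_{jk}|^2$. On $Z$, and on all circles but
its own, $f_j$ is $O(r)\nu$. On the $j$-th circle $f_j$ is orthogonal to
constants and $f_0=f_0(a_j)+O(r)\nu$. Thus
$$\|f\|^2=\|f_0\|_*^2+\sum|c_{jk}|^2+O(r)\nu^2,\qquad
\|h\|_*^2:=\|h\|_{H^2(\D)}^2+\sum_j|h(a_j)|^2.$$
As $r\to0$, the quotient norms on $\C^Z$ therefore converge to the quotient
norm of $(H^2(\D),\|\cdot\|_*)$.

Multiplication by $z$ is a contraction for $\|\cdot\|_*$, and we claim that it
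is a strict contraction on the quotient. Otherwise it preserves the norm of a
non-zero class. Let $h$ be the representative of least norm of this class.
Then $\|zh\|_*=\|h\|_*$, so $h(a_j)=0$ for all $j$. Also $zh$ has least norm
in its own class. Since it vanishes at the $a_j$, it is then orthogonal in
$H^2(\D)$ to all functions vanishing on $Z$. So
$zh=P(z)/\prod(1-\bar z_iz)$, where $P$ is a polynomial of degree at most
$n-1\le g$. But $P$ vanishes at the $g+1$ points $0,a_1,\dots,a_g$. Hence
$h=0$, a contradiction.

Let $T=\pi_\alpha(z)$. We have shown that there is $\varepsilon>0$ with
$\|T\|\le1-2\varepsilon$ for all small $r$. Since $n\ge2$, $T$ is not scalar,
and we can choose $L$ with $\|TL-LT\|=\varepsilon$. The operator
$$\hat T=\begin{pmatrix}T&TL-LT\\0&T\end{pmatrix}$$
is similar to $T\oplus T$ and has norm at most $1-\varepsilon$. So
$h\mapsto h(\hat T)$ is a representation of $A_Z$ which dilates $\pi_\alpha$
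and is not reduced by $\K_\alpha$.

It remains to check complete contractivity. Let $F$ be a matrix function on
$R$ with $\|F\|_\infty<1$. Composing with an automorphism of the matrix ball,
we may assume that $F(0)=0$. Decompose $F=F_0+\sum F_j$ as above. Each $F_j$
is a Cauchy integral over the circle $|z-a_j|=2r$. The resolvent of $\hat T$
on this circle is bounded independently of $r$, because $\hat T$ is a
contraction of size $2n$ with spectrum $Z$. Hence, uniformly in $F$ and in
its size,
$$\|F_j(\hat T)\|=O(r),\qquad\|F_0(0)\|=O(r),\qquad
\sup_\D\|F_0\|\le1+O(r).$$
Von Neumann's inequality for $(F_0-F_0(0))/z$ gives
$\|F(\hat T)\|\le1-\varepsilon+O(r)$. This is less than $1$ for small $r$.
\qed

A representation with the unique extension property is a direct summand of
each of its completely contractive dilations \cite{DM2}. So this $\pi_\alpha$
does not have the property, and the bound $n\ge g+2$ in the last assertion of
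Theorem \ref{Th:main} cannot be lowered.

\begin{thebibliography}{99}
\bibitem{Ab} M. B. Abrahamse, The Pick interpolation theorem for finitely
connected domains, {\it Michigan Math. J.}, {\bf 26}, 1979, 195-203
\bibitem{AD} M. B. Abrahamse and R. G. Douglas, A class of subnormal operators
related to multiply-connected domains, {\it Adv. in Math.}, {\bf 19}, 1976,
106-148
\bibitem{AHR} J. Agler, J. Harland and B. J. Raphael, Classical function
theory, operator dilation theory, and machine computation on
multiply-connected domains, {\it Mem. Amer. Math. Soc.}, {\bf 191}, no. 892,
2008
\bibitem{AV} D. Alpay and V. Vinnikov, Finite dimensional de Branges spaces on
Riemann surfaces, {\it J. Funct. Anal.}, {\bf 189}, 2002, 283-324
\bibitem{Ar1} W. Arveson, Subalgebras of $C^*$-algebras, {\it Acta Math.},
{\bf 123}, 1969, 141-224
\bibitem{Ar2} W. Arveson, The noncommutative Choquet boundary II:
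hyperrigidity, {\it Israel J. Math.}, {\bf 184}, 2011, 349-385
\bibitem{Ba} J. A. Ball, A lifting theorem for operator models of finite rank
on multiply-connected domains, {\it J. Operator Theory}, {\bf 1}, 1979, 3-25
\bibitem{BBH} J. A. Ball, V. Bolotnikov and S. ter Horst, A constrained
Nevanlinna-Pick interpolation problem for matrix-valued functions,
{\bf arXiv:0809.2345}
\bibitem{BC} J. A. Ball and K. Clancey, Reproducing kernels for Hardy spaces
on multiply connected domains, {\it Integral Equations Operator Theory},
{\bf 25}, 1996, 35-57
\bibitem{Bu} L. Bungart, On analytic fiber bundles I, {\it Topology}, {\bf 7},
1968, 55-68
\bibitem{DPRS} K. R. Davidson, V. I. Paulsen, M. Raghupathi and D. Singh, A
constrained Nevanlinna-Pick interpolation problem, {\bf arXiv:0711.2032}
\bibitem{DM1} M. A. Dritschel and S. McCullough, The failure of rational
dilation on a triply connected domain, {\it J. Amer. Math. Soc.}, {\bf 18},
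2005, 873-918
\bibitem{DM2} M. A. Dritschel and S. McCullough, Boundary representations for
families of representations of operator algebras and spaces, {\it J. Operator
Theory}, {\bf 53}, 2005, 159-167
\bibitem{FV} S. Fedorov and V. Vinnikov, On the Nevanlinna-Pick interpolation
in multiply connected domains, {\it J. Math. Sci.}, {\bf 105}, 2001
\bibitem{Fi} S. D. Fisher, {\it Function theory on planar domains}, Wiley,
1983
\bibitem{Gr} H. Grunsky, {\it Lectures on theory of functions in multiply
connected domains}, Vandenhoeck \& Ruprecht, 1978
\bibitem{Mc} S. McCullough, Isometric representations of some quotients of
$H^\infty$ of an annulus, {\it Integral Equations Operator Theory}, {\bf 39},
2001, 335-362
\bibitem{MP} S. McCullough and V. Paulsen, $C^*$-envelopes and interpolation
theory, {\it Indiana Univ. Math. J.}, {\bf 51}, 2002, 479-505
\bibitem{Pa} V. Paulsen, {\it Completely bounded maps and operator algebras},
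Cambridge U. Press, 2002
\end{thebibliography}
\end{document}
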